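\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times,xspace,tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Qin}{Q_{\mathrm{in}}}
\newcommand{\Qout}{Q_{\mathrm{out}}}
\DeclareMathOperator{\depth}{depth}
\newcommand{\etsp}{\textsc{Euclidean TSP}\xspace}
\newcommand{\etal}{\emph{et~al.}\xspace}

\title{A Simple Exact Algorithm for Euclidean TSP}
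\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018, De Berg, Bodlaender, Kisfaludi-Bak and Kolay showed that \etsp on $n$ points in $\Reals^d$ can be solved in $2^{O(n^{1-1/d})}$ time for every fixed $d\geq 2$. We give a short, self-contained proof of this theorem. Instead of guessing the tour edges that cross a separator, we guess only their inner endpoints. For a suitable separator the candidates are described by a single inequality on integers, and they can be counted with a single product. An optimal tour is then found by a dynamic program that adds the points one at a time.
\end{abstract}

\section{Introduction}

The \textsc{Traveling Salesman Problem} asks for a lightest Hamiltonian cycle, or \emph{tour}, in an edge-weighted complete graph. On $n$ vertices it can be solved in $O(2^n n^2)$ time with the dynamic program of Bellman~\cite{Bellman} and Held and Karp~\cite{HK}. In \etsp the vertices form a set $P$ of $n$ points in $\Reals^d$, and the weight of an edge is its length. This version is still NP-hard~\cite{GGJ,Pap}, but geometry helps considerably. In fixed dimension there are polynomial-time approximation schemes~\cite{Arora,Mitchell,KNW}, and there are subexponential exact algorithms.

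The exact algorithms are based on separators. Kann~\cite{Kann} and Hwang, Chang and Lee~\cite{HCL} obtained a running time of $n^{O(\sqrt n)}$ in the plane, and Smith and Wormald~\cite{SW} obtained $n^{O(n^{1-1/d})}$ in $\Reals^d$. De Berg, Bodlaender, Kisfaludi-Bak and Kolay~\cite{BBKK} removed the logarithmic factor from the exponent and reached $2^{O(n^{1-1/d})}$. A $2^{o(n^{1-1/d})}$ algorithm would contradict the Exponential Time Hypothesis~\cite{BBKMZ}. Recent preprints claim to refute that hypothesis (see~\cite[Section~2.5]{Gaspers}); our subject is the upper bound, which does not depend on it.

The proof in~\cite{BBKK}, the only one we know of, has a geometric and an algorithmic half. The geometric half finds a balanced hypercube with few points near its boundary, by integrating a two-regime weight function that is later truncated to make it computable. It then counts the possible sets of crossing edges. Short, medium and long edges are handled separately, the medium ones scale by scale, using a Packing Property of optimal tours. The algorithmic half is a recursion on path-cover problems whose solutions are joined using the rank-based approach~\cite{BCKN}. It alternates between balancing the points and balancing the boundary, which leads to a recurrence in two parameters.

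\paragraph{Our contribution}
We give a simpler proof that \etsp can be solved deterministically in $2^{O(n^{1-1/d})}$ time for every fixed $d\geq2$ (Theorem~\ref{thm:main}). No earlier result is used as a black box.

The main change in the geometric half is that \emph{we never guess an edge}. We only guess which points inside the separator have a tour neighbor outside it. As a result, points outside the separator need not be controlled, and very short or very long edges need no special treatment. For a set of $m$ points, one minimization gives a balanced cube in which the $j$-th point from the boundary lies at depth $\Omega(j/m)$, relative to the size of the cube. The triangle inequality shows that $O(1/s^{d-1})$ tour edges leave the cube from depth $s$ or more. So if $j_1>j_2>\cdots$ are the indices of the points to be guessed, then
\[
 i\cdot j_i^{\,d-1} = O(m^{d-1}) \qquad\text{for all } i.
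\]
This condition no longer mentions the geometry, and only $2^{O(m^{1-1/d})}$ sets of integers satisfy it.

In the algorithmic half we use the separators only to put the points in a linear order. The boundary of a prefix of this order is covered by the separators on one root-to-leaf path of the recursion tree, and their costs form a geometric series. We can therefore add the points one by one, without joining subproblems or rebalancing boundaries.

Several ingredients are borrowed. From~\cite{BBKK} we take the two central ideas: the separator should have few nearby points at every scale, and connectivity should be handled by the rank-based approach. (Separators with few nearby points at one scale were studied by Fu~\cite{Fu}.) Starting from a smallest cube with a constant fraction of the points is standard~\cite{SW,BBKK}, and our choice of its final radius is a discrete form of Riesz's rising-sun argument. Bounding the number of long tour edges by exchanging two similar ones goes back to~\cite{Kann,SW,CKT}, and our counting argument is an instance of Rankin's trick. Turning recursive separators into a linear layout is classical~\cite{Bod}, and Alkema~\etal~\cite{ABHK} used the rank-based approach along a sequence of separators for points in a narrow strip. Lemma~\ref{lem:reduce} and its proof are due to Bodlaender~\etal~\cite{BCKN}, building on Cut\&Count~\cite{CC}.

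\paragraph{The model of computation}
As in~\cite{BBKK}, we work on a real RAM with square roots, which we need only to compute the pairwise distances. Section~\ref{sec:almost} shows that the same algorithm solves the ``almost Euclidean'' problem of~\cite{BBKK}, in which the coordinates are rational and the edge weights merely respect the order of the Euclidean distances.

\section{A vertex separator theorem for TSP}\label{sec:sep}

Our goal in this section is to split a point set into two balanced parts, in such a way that there are few possibilities for the set of points where an optimal tour passes from the first part to the second.

\paragraph{Notation and terminology}
Throughout, $P$ is a set of $n\geq3$ points in $\Reals^d$, and hidden constants depend only on~$d$. We write $|pq|$ for Euclidean distance and $\|\cdot\|$ for the $\ell_\infty$-norm, and we set $\delta=1-5^{-d}$. A \emph{separator} is an open cube $\sigma=\{x : \|x-o\|<t\}$ with center $o$ and radius $t>0$. The \emph{depth} of a point $p\in\sigma$ is
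\[
 \depth(p)=1-\|p-o\|/t .
\]
Depth is invariant under translation and scaling. If $\sigma=(-1,1)^d$, then $p$ has Euclidean distance at least $\depth(p)$ to every point outside~$\sigma$. A family of sets is \emph{hereditary} if it contains all subsets of its members.

\paragraph{Separators for point sets}
We first find a balanced separator whose inner points move away from its boundary at a linear rate.

\begin{lemma}\label{lem:cube}
Given a set $Q$ of $m\geq 5^d$ points in $\Reals^d$, we can find in polynomial time a separator $\sigma$ and a numbering $q_1,\dots,q_a$ of $Q\cap\sigma$ such that $\max(a,m-a)\leq\delta m$ and $\depth(q_j)\geq j/(2m)$ for all~$j$.
\end{lemma}

\begin{proof}
Take a smallest closed axis-parallel cube that is centered at a point of $Q$ and contains more than $m/5^d$ points of~$Q$. It can be found by sorting the $\ell_\infty$-distances from each point. It contains at least two points, so after translating and scaling we may assume that it is $[-1,1]^d$.

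Let $N(t)$ be the number of points $q\in Q$ with $\|q\|<t$. Then $N(t)>m/5^d$ for all $t>1$. A half-open unit cube contains at most $m/5^d$ points of $Q$, since these points fit in a closed cube of radius less than~$1$ centered at any one of them. As $4^d$ half-open unit cubes cover $(-2,2)^d$, we get $N(2)\leq(4/5)^d m\leq\delta m$.

Now choose $t$ from the finite set $\{2\}\cup\{\|q\| : q\in Q,\ \|q\|<2\}$ so as to minimize
\[
 N(t)-mt .
\]
This expression is less than $-m$ for $t=2$ and at least $-m$ for $t\leq1$, so $1<t\leq2$. Let $\sigma=(-t,t)^d$ and $a=N(t)$. Then $m/5^d<a\leq\delta m$, which gives the balance. Number the points of $Q\cap\sigma$ by non-increasing norm. Then $N(\|q_j\|)\leq a-j$, so the choice of $t$ gives
\[
 a-mt\ \leq\ a-j-m\|q_j\| .
\]
Thus $t-\|q_j\|\geq j/m$, and dividing by $t\leq 2$ finishes the proof.
\end{proof}

\paragraph{Separators and optimal tours}
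The next lemma is all we need to know about optimal tours.

\begin{lemma}\label{lem:cross}
There is a constant $c=c(d)$ with the following property. For every optimal tour $T$ on $P$, every separator $\sigma$ and every $0<s\leq1$, at most $c/s^{d-1}$ edges of $T$ join a point of depth at least $s$ in $\sigma$ to a point outside~$\sigma$.
\end{lemma}

\begin{proof}
Assume that $\sigma=(-1,1)^d$. Orient $T$ so that at least half of the edges in question point out of~$\sigma$, and consider only those. For such an edge $pp'$, directed from $p$ to $p'$, let $x_p$ be the point where it meets the boundary of~$\sigma$. Since $|px_p|\geq s$, there is a point $y_p$ on the segment $px_p$ with $|y_px_p|=s$; see Fig.~\ref{fig:swap}. Take a grid of half-open cells of side length $s/d$, and label the edge with the ordered pair of cells containing $x_p$ and $y_p$. Each of the $2d$ facets of $\sigma$ meets at most $(2d/s+2)^{d-1}\leq(3d/s)^{d-1}$ cells. Given the cell of $x_p$, there are at most $(2d+1)^d$ choices for the cell of~$y_p$.

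Suppose that two edges $pp'$ and $qq'$ have the same label. Then $|x_px_q|<s$ and $|y_py_q|<s$, so
\begin{align*}
 |pq|+|p'q'| &\leq \big(|py_p|+|y_py_q|+|y_qq|\big)+\big(|p'x_p|+|x_px_q|+|x_qq'|\big)\\
 &< \big(|py_p|+s+|x_pp'|\big)+\big(|qy_q|+s+|x_qq'|\big)\ =\ |pp'|+|qq'| .
\end{align*}
The four endpoints are distinct, as both edges point out of~$\sigma$. Replacing $pp'$ and $qq'$ by $pq$ and $p'q'$, and reversing the path from $p'$ to $q$, therefore gives a shorter tour, a contradiction. Hence the labels are distinct, and we can take $c=(4d)^{2d}\geq 2\cdot 2d\,(3d)^{d-1}(2d+1)^d$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[black!7] (-5.2,-1) rectangle (0,1.3);
\draw (0,-1)--(0,1.3);
\node at (-4.9,-0.75) {$\sigma$};
\draw[thick] (-4.5,0.7)--(2,0.05);
\draw[thick] (-3.4,-0.42)--(3,-0.1);
\draw[thick,dashed] (-4.5,0.7)--(-3.4,-0.42);
\draw[thick,dashed] (2,0.05)--(3,-0.1);
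\draw[dotted,thick] (-2,0.45)--(-2,-0.35);
\fill (-4.5,0.7) circle (1.8pt) node[above] {$p$};
\fill (2,0.05) circle (1.8pt) node[above] {$p'$};
\fill (-3.4,-0.42) circle (1.8pt) node[below] {$q$};
\fill (3,-0.1) circle (1.8pt) node[right] {$q'$};
\fill (-2,0.45) circle (1.1pt) node[above] {$y_p$};
\fill (-2,-0.35) circle (1.1pt) node[below] {$y_q$};
\fill (0,0.25) circle (1.1pt) node[above right] {$x_p$};
\fill (0,-0.25) circle (1.1pt) node[below right] {$x_q$};
\end{tikzpicture}
\caption{Two edges with the same label can be exchanged for the dashed edges.}\label{fig:swap}
\end{figure}

The two lemmas will force the indices of the points we want to guess to form a set of the following kind.

\begin{definition}
Let $K>0$. A set of positive integers $j_1>j_2>\dots>j_h$ is \emph{$K$-sparse} if $i\cdot j_i^{\,d-1}\leq K^d$ for all $1\leq i\leq h$.
\end{definition}

The $K$-sparse sets form a hereditary family, since deleting an element does not increase the position $i$ of any other element.

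\begin{lemma}\label{lem:count}
The number of $K$-sparse sets is at most $e^{(d+4)K}$.
\end{lemma}

\begin{proof}
Give each finite set $J$ of positive integers the weight $\prod_{j\in J}(K/j)^d$. If $J$ is $K$-sparse, then $(K/j_i)^{d-1}\geq i/K$ for all~$i$. Since $K^h/h!\leq e^K$, the weight of $J$ is then at least
\[
 \big(h!/K^h\big)^{d/(d-1)}\ \geq\ e^{-2K}.
\]
On the other hand, the total weight of all finite sets is
\[
 \prod_{j\geq1}\big(1+(K/j)^d\big)\ \leq\ \exp\Big(K\int_0^\infty\ln(1+u^{-d})\,\mathrm{d}u\Big)\ \leq\ e^{(d+2)K}.
\]
The first inequality holds because the integrand is decreasing. For the second, bound the integrand by $\ln 2+d\ln(1/u)$ for $u\leq1$ and by $u^{-d}$ for $u>1$. Dividing the two estimates proves the lemma.
\end{proof}

We can now prove the separator theorem. It splits an arbitrary subset $Q$ of $P$, but it concerns optimal tours on all of~$P$.

\begin{theorem}\label{thm:sep}
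Let $Q\subseteq P$ and $m=|Q|\geq2$. In $2^{O(m^{1-1/d})}$ time we can compute a partition of $Q$ into $\Qin$ and $\Qout$, and a hereditary family $\cC(Q)$ of subsets of $\Qin$, such that
\begin{enumerate}
\item[(i)] $|\Qin|\leq\delta m$ and $|\Qout|\leq\delta m$;
\item[(ii)] $|\cC(Q)|=2^{O(m^{1-1/d})}$;
\item[(iii)] for every optimal tour $T$ on $P$, the set $X_T(Q)$ of points in $\Qin$ that have a neighbor in $\Qout$ on $T$ belongs to $\cC(Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $m<5^d$, let $\Qin$ be any single point and let $\cC(Q)=\{\emptyset,\Qin\}$. Otherwise apply Lemma~\ref{lem:cube} and let $\Qin=Q\cap\sigma=\{q_1,\dots,q_a\}$. Define $K$ by $K^d=c\,(2m)^{d-1}$, so that $K=O(m^{1-1/d})$. Let $\cC(Q)$ consist of the subsets of $\Qin$ whose index set is $K$-sparse. Then (i) holds, and (ii) follows from Lemma~\ref{lem:count}. Because the family is hereditary, we can list it in polynomial time per member by adding indices in decreasing order.

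To prove (iii), let $j_1>j_2>\cdots$ be the indices of the points in $X_T(Q)$. The $i$ points $q_{j_1},\dots,q_{j_i}$ all have depth at least $j_i/(2m)$, and each has its own edge of $T$ to a point outside~$\sigma$. Lemma~\ref{lem:cross} gives $i\leq c\,(2m/j_i)^{d-1}$, that is, $i\cdot j_i^{\,d-1}\leq K^d$.
\end{proof}

\section{A sweep algorithm for TSP}\label{sec:alg}

Our algorithm builds the tour by adding the points in a fixed order. We start by describing its partial solutions. A \emph{path cover} of a set $A\subseteq P$ is a graph $F$ with vertex set $A$ whose components are paths, possibly consisting of one vertex. Its \emph{boundary} $\partial F$ is the set of vertices of degree less than two, that is, the set of ends of these paths. We write $G[A]$ for the subgraph of a graph $G$ induced by~$A$. If $T$ is a tour on $P$ and $A\neq P$, then $T[A]$ is a path cover, and its boundary consists of the points in $A$ that have a neighbor outside $A$ on~$T$.

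\paragraph{Ordering the points}
The separator theorem yields an order in which every prefix has few possible boundaries.

\begin{lemma}\label{lem:order}
In $2^{O(n^{1-1/d})}$ time we can compute an order $p_1,\dots,p_n$ of $P$ and hereditary families $\cB_1,\dots,\cB_{n-1}$, each with $2^{O(n^{1-1/d})}$ members, such that the following holds for the prefixes $P_i=\{p_1,\dots,p_i\}$. For every optimal tour $T$ and every $1\leq i<n$ we have $\partial(T[P_i])\in\cB_i$.
\end{lemma}

\begin{proof}
Build a binary tree with root $P$ by applying Theorem~\ref{thm:sep} recursively: a node $Q$ with at least two points gets left child $\Qin$ and right child $\Qout$. The leaves are single points, and we number them from left to right. Fix $i$, let $P=Q_0\supset Q_1\supset\dots\supset Q_k$ be the internal nodes that contain $p_i$, and define
\[
 \cB_i=\{\,X_0\cup\dots\cup X_k \ :\ X_\ell\in\cC(Q_\ell)\text{ for all }\ell\,\}.
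\]
This family is hereditary because each $\cC(Q_\ell)$ is. Since $|Q_\ell|\leq\delta^\ell n$, we have
\[
 |\cB_i|\ \leq\ \prod_{\ell=0}^{k}|\cC(Q_\ell)|\ =\ 2^{O\left(\sum_{\ell}(\delta^\ell n)^{1-1/d}\right)}\ =\ 2^{O(n^{1-1/d})}.
\]
The same bound holds for the time needed to build the tree and all the families.

Let $T$ be optimal, and let $p_ap_b$ be an edge of $T$ with $a\leq i<b$. Let $Q$ be the lowest node containing both $p_a$ and~$p_b$. Then $p_a\in\Qin$ and $p_b\in\Qout$, so $p_a\in X_T(Q)$. The points of $Q$ are consecutive in the order, so $Q$ contains $p_i$ and is one of the nodes $Q_\ell$. Hence $\partial(T[P_i])$ is a subset of $X_T(Q_0)\cup\dots\cup X_T(Q_k)$, and this union belongs to $\cB_i$ by Theorem~\ref{thm:sep}(iii).
\end{proof}

\paragraph{Discarding path covers}
The paths of a cover with boundary $B$ may pair up their ends in $|B|^{\Theta(|B|)}$ ways, and we cannot afford to store one cover for each pairing. The rank-based approach shows that we do not have to. We include its short proof in the form we need.

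\begin{lemma}[Bodlaender~\etal~\cite{BCKN}]\label{lem:reduce}
Let $A\subsetneq P$, and let $\cF$ be a family of path covers of $A$ that agree on the degree of every point. Let $B$ be their common boundary. In time polynomial in $n$, $|\cF|$ and $2^{|B|}$ we can compute a subfamily $\mathrm{Reduce}(\cF)$ of at most $2^{|B|}$ covers with the following property. For every tour $T$ with $T[A]\in\cF$, there is a tour $T'$ with $T'[A]\in\mathrm{Reduce}(\cF)$ that is no longer than~$T$.
\end{lemma}

\begin{proof}
For $F\in\cF$ define a vector $v_F$ over $\mathrm{GF}(2)$, indexed by the subsets $Y\subseteq B$, as follows: $v_F(Y)=1$ if and only if each path of $F$ has all its ends in $Y$ or all its ends in $B\setminus Y$. Scan $\cF$ by non-decreasing total length, and keep $F$ if $v_F$ is not in the span of the vectors of the covers kept so far. This can be done by Gaussian elimination, and at most $2^{|B|}$ covers are kept.

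Let $T$ be a tour with $T[A]\in\cF$. Let $H$ be the graph with vertex set $V=B\cup(P\setminus A)$ formed by the edges of $T$ that are not in $T[A]$. For every $F\in\cF$, the graph $F\cup H$ is $2$-regular on~$P$. Fix a point $z\in P\setminus A$. If $F\cup H$ has $r$ cycles, then exactly $2^{r-1}$ sets $Z\subseteq P\setminus\{z\}$ are unions of vertex sets of these cycles. This number is odd if and only if $F\cup H$ is a tour.

We count the sets $Z$ in a second way. Let $\cU$ be the collection of subsets of $V\setminus\{z\}$ that are unions of components of~$H$. The map $Z\mapsto Z\cap V$ is a bijection from the sets $Z$ to the sets $U\in\cU$ with $v_F(U\cap B)=1$; its inverse adds to $U$ the paths of $F$ whose ends lie in~$U$. Hence
\[
 F\cup H\text{ is a tour}\quad\Longleftrightarrow\quad \sum_{U\in\cU}v_F(U\cap B)=1\ \text{ in }\mathrm{GF}(2).
\]
This sum is a linear function of $v_F$, and it equals $1$ for $F=T[A]$. By construction, $v_{T[A]}$ is a sum of vectors of kept covers that are no longer than $T[A]$. So the function equals $1$ for one of these covers $F'$, and we take $T'=F'\cup H$.
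\end{proof}

Algorithm~\ref{alg:sweep} combines the last two lemmas.

\begin{algorithm}[ht]
\caption{\emph{TSP-Sweep}$(P)$}\label{alg:sweep}
\begin{algorithmic}[1]
\State Compute $p_1,\dots,p_n$ and $\cB_1,\dots,\cB_{n-1}$ by Lemma~\ref{lem:order}.
\State $P_0\gets\emptyset$; \ $\cR_0\gets\{\text{the empty graph}\}$
\For{$i=1,\dots,n-1$}
 \State $\cF_i\gets$ all path covers $F$ of $P_i$ with $F[P_{i-1}]\in\cR_{i-1}$ and $\partial F\in\cB_i$ \label{step:extend}
 \State Partition $\cF_i$ into classes of covers that agree on the degree of every point.
 \State $\cR_i\gets$ the union of $\mathrm{Reduce}(\cF)$ over all classes $\cF$
\EndFor
\State \Return a shortest tour $T$ with $T[P_{n-1}]\in\cR_{n-1}$ \label{step:close}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every fixed $d\geq2$, an optimal tour on $n$ points in $\Reals^d$ can be computed deterministically in $2^{O(n^{1-1/d})}$ time.
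\end{theorem}

\begin{proof}
We claim that for each $0\leq i<n$ there is an optimal tour $T$ with $T[P_i]\in\cR_i$. This is trivial for $i=0$. Let $i\geq1$, and let $T$ be an optimal tour with $T[P_{i-1}]\in\cR_{i-1}$. Lemma~\ref{lem:order} applies to every optimal tour, so $T[P_i]\in\cF_i$. Lemma~\ref{lem:reduce} then gives a tour $T'$ with $T'[P_i]\in\cR_i$ that is no longer than $T$, and hence optimal. This proves the claim, and the case $i=n-1$ shows that the algorithm returns an optimal tour.

For the running time, let $M=\max_i|\cB_i|=2^{O(n^{1-1/d})}$. Each $B\in\cB_i$ satisfies $2^{|B|}\leq M$, because $\cB_i$ is hereditary. A class is determined by its boundary $B\in\cB_i$ and by which points of $B$ have degree zero. So there are at most $M^2$ classes, each of which contributes at most $M$ covers, and $|\cR_i|\leq M^3$. In Steps~\ref{step:extend} and~\ref{step:close} we join the new point to at most two earlier points, so each stored cover has at most $n^2$ extensions. Thus everything after the first step takes time polynomial in $n$ and~$M$.
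\end{proof}

\section{Almost Euclidean distances}\label{sec:almost}

In the almost Euclidean problem of~\cite{BBKK} we are given $P$ together with symmetric edge weights $D$ such that
\begin{equation}\label{eq:order}
 |pq|<|p'q'|\quad\Longrightarrow\quad D(p,q)<D(p',q')\qquad\text{for all edges $pq$ and $p'q'$},
\end{equation}
and we want a tour of minimum $D$-weight. An example is $D(p,q)=f(|pq|)$ for a strictly increasing function~$f$. The weights need not obey the triangle inequality, so the proof of Lemma~\ref{lem:cross} must be replaced. We use a variant of the exchange argument in~\cite{BBKK}, in which each new edge is shorter than a corresponding old one.

\begin{theorem}
Let $d\geq2$ be fixed. Given $P$ and weights $D$ satisfying~\eqref{eq:order}, a tour of minimum $D$-weight can be computed with $2^{O(n^{1-1/d})}$ arithmetic operations and comparisons. If the input is rational, all numbers involved have bit length polynomial in that of the input.
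\end{theorem}

\begin{proof}
The algorithm uses the coordinates only in Lemma~\ref{lem:cube}, which needs no square roots. It uses the weights only to compare sums of at most $n$ of them. Its analysis depends on the nature of the weights only through Lemma~\ref{lem:cross}. It therefore suffices to prove that lemma, with a different constant~$c$, for a tour $T$ of minimum $D$-weight.

As before, let $\sigma=(-1,1)^d$, orient $T$, and count only edges $pp'$ that point out of~$\sigma$. Fix $0<\rho\leq1$ and consider those with $\rho\leq\depth(p)<2\rho$. Label such an edge with the cell containing $p$ in a grid of side length $\rho/(2d)$, and with the cell containing the unit vector $(p'-p)/|pp'|$ in a grid of side length $1/(2d)$. Since $p$ lies within distance $2\rho$ of a facet of $\sigma$, there are $O(1/\rho^{d-1})$ labels.

Suppose that $pp'$ and $qq'$ have the same label. Write $u=p'-p$ and $v=q'-q$, and assume that their Euclidean lengths satisfy $|u|\leq|v|$. Since $|u|\geq\rho$, we have $|pq|<|u|/2<|pp'|$. The vector $w=(|u|/|v|)\,v$ satisfies $|u-w|<|u|/2$, because $u$ and $v$ have directions in the same cell. Hence
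\[
 |p'q'|\ \leq\ |pq|+|u-w|+|w-v|\ <\ |u|/2+|u|/2+(|v|-|u|)\ =\ |qq'| .
\]
By~\eqref{eq:order}, replacing $pp'$ and $qq'$ by $pq$ and $p'q'$ decreases the $D$-weight of the tour, a contradiction. So there are $O(1/\rho^{d-1})$ edges for this~$\rho$. Summing over $\rho=s,2s,4s,\dots$ gives $O(1/s^{d-1})$, as $d\geq2$.
\end{proof}

If the second inequality in~\eqref{eq:order} is only weak, the same proof applies to the weights $(D(p,q),|pq|^2)$, added componentwise and compared lexicographically. Thus every non-decreasing function $f$ is covered as well.

\section{Concluding remarks}

We have reproved the $2^{O(n^{1-1/d})}$ bound for \etsp by ordering the points so that each prefix has few possible boundaries, and then running a dynamic program along this order. Optimality of the tour enters the geometric argument only through Lemma~\ref{lem:cross}. Its proof uses only the triangle inequality and the additivity of length along a segment. With a grid that is finer by a constant factor, it therefore works for any fixed norm on $\Reals^d$, and so does Theorem~\ref{thm:main}, provided distances can be evaluated. More generally, Lemma~\ref{lem:order} holds for any class of graphs on $P$ that satisfies the bound of Lemma~\ref{lem:cross}, if the boundary of a prefix is taken to be its set of points with a neighbor outside it. This may be useful for other geometric network problems.

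We have not tried to optimize the constant in the exponent, which grows exponentially with~$d$. Our algorithm also uses $2^{O(n^{1-1/d})}$ space, and it would be interesting to know whether polynomial space suffices for the same running time.

\end{document}
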